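\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Special divisors without proportionality]{Special divisors on subvarieties of orthogonal Shimura varieties: a criterion without proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{assnot}[theorem]{Assumptions and Notations}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\C}{{\mathbb C}}
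\newcommand{\D}{{\mathbb D}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\ch}{{\rm c}}
\begin{document}
\begin{abstract}
M\"uller-Stach, Viehweg and Zuo proved that a submanifold $Z$ of a Shimura variety of orthogonal type is special if it contains enough special divisors of one type, each satisfying a relative proportionality equality. Their bound is quadratic in the Picard number $\rho$ of a compactification of $Z$. We show that for $\dim Z\geq 3$ the proportionality hypothesis can be dropped and that $\rho$ divisors suffice. On a surface, $\rho$ curves satisfying proportionality suffice. Without proportionality, more than $2\rho+c$ smooth curves transversal to the boundary suffice, where $c$ is an absolute constant. Examples show that the bound $\rho$ is asymptotically optimal in every dimension.
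\end{abstract}
\maketitle

Let $\sM$ be a connected Shimura variety of type $\SO(n,2)$, attached to a neat arithmetic group. Throughout this paper $Z\subset\sM$ is a closed, irreducible, non-singular subvariety of dimension $d\geq2$. We fix a smooth projective compactification $\bar Z$ such that $S=\bar Z\setminus Z$ is a strict normal crossing divisor and $\Omega^1_{\bar Z}(\log S)$ is nef. Nefness is automatic if $Z$ is compact, or if $\bar Z$ is a submanifold of a Mumford compactification of $\sM$ transversal to the boundary. We write $\rho$ for the Picard number of $\bar Z$.

A \emph{special divisor} of $Z$ is a prime divisor $W\subset Z$ which is a special subvariety of $\sM$. For $d=2$ we include deformations of special curves. Such a $W$ may be singular, and it is of type $\SO(d-1,2)$ or $\SU(d-1,1)$. A non-special $Z$ has only finitely many special divisors. This belongs to the geometric part of the Andr\'e--Oort conjecture, now a theorem (see \cite{CU}, \cite{PST}). We ask how many there can be.

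M\"uller-Stach, Viehweg and Zuo gave an answer for divisors satisfying the relative proportionality of Hirzebruch and H\"ofer \cite{BHH}. This condition, called HHP, says that the logarithmic normal sheaf of $W$ in $Z$ has the degree it would have in a special subvariety of the same type.

\begin{theorem}[{M\"uller-Stach, Viehweg, Zuo \cite[Theorems 0.3 and 4.4]{MVZ}}]\label{old}
Assume that $\omega_{\bar Z}(S)$ is ample with respect to $Z$. Let $\{W_i\}_{i\in I}$ be distinct non-singular special divisors satisfying HHP. Suppose that all of them are of type $\SO(d-1,2)$, or that the Griffiths--Yukawa coupling vanishes on $Z$. Then $Z$ is special as soon as
$$
\#I\geq(\rho+\delta)^2+\rho+\delta+1,
$$
where $\delta$ counts the pairs of components of $S$ that meet.
\end{theorem}

In several cases, for instance for $d\geq4$, they can omit $\delta$. They also show that a surface is special if it contains two intersecting special curves with logarithmic normal sheaves of degree zero.

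The later criteria of M\"uller-Stach and Zuo \cite{MZ} and of Mohajer, M\"uller-Stach and Zuo \cite{MMZ} use curves instead of divisors. They keep the proportionality hypothesis, and they replace the numerical bound by conditions on deformations or on monodromy. Without proportionality, Binyamini and Daw \cite{BD} bound the degree of the weakly optimal locus by a polynomial in $\deg Z$ which depends on $\sM$.

Our main result removes proportionality from Theorem \ref{old} and makes the bound linear.

\begin{theorem}\label{main}
Let $d\geq3$ and let $\{W_i\}_{i\in I}$ be a finite set of distinct special divisors of $Z$. If $d=3$, assume that they all have the same type. If
$$
\#I\geq\rho,
$$
then $Z$ is special. More generally, $Z$ is special if $\sum a_i\bar W_i$ is nef for some real numbers $a_i$, not all zero.
\end{theorem}

No condition on the Griffiths--Yukawa coupling or on the singularities of the $W_i$ is needed. The divisors in Theorem \ref{old} always have the same type, so all its cases with $d\geq3$ are covered.

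For a special curve $C$ on a surface $Z$, let $\psi:\hat C\to\bar C\subset\bar Z$ be the normalization of its closure. Let $T_C$ be the logarithmic tangent sheaf of $\hat C$, and put $\check N_C=\psi^*T_{\bar Z}(-\log S)/T_C$.

\begin{theorem}\label{surf}
There is an absolute constant $c$ with the following property. Let $d=2$ and let $\{C_i\}_{i\in I}$ be a finite set of distinct special curves on $Z$. Then $Z$ is special in each of these cases:
\begin{enumerate}
\item[i)] $\#I\geq\rho$, and each $C_i$ is of type $\SO(1,2)$ with $\deg\check N_{C_i}=\deg T_{C_i}$.
\item[ii)] $\#I\geq\rho$, the Griffiths--Yukawa coupling vanishes on $Z$, and $2\deg\check N_{C_i}=\deg T_{C_i}$ for all $i$.
\item[iii)] $\deg\check N_{C_i}=0$ for one $i$.
\item[iv)] $\#I>2\rho+c$, and each $\bar C_i$ is non-singular and transversal to $S$.
\end{enumerate}
\end{theorem}

The equalities in i)--iii) are the HHP conditions of \cite{MVZ}. In iv) there is no such condition, and the two types may be mixed.

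The bound $\rho$ cannot be replaced by $(1-\varepsilon)\rho$ plus a constant, even under all the hypotheses of Theorem \ref{old}.

\begin{theorem}\label{sharp}
For each $d\geq2$ there is a sequence of compact non-special $d$-dimensional submanifolds $Z_j$ of orthogonal Shimura varieties, with ample canonical sheaves, such that $Z_j$ contains $\nu_j$ disjoint non-singular special divisors of type $\SO(d-1,2)$ satisfying HHP, and
$$
\nu_j\longrightarrow\infty,\qquad \nu_j/\rho(Z_j)\longrightarrow1.
$$
\end{theorem}

Three points are left open. We do not know whether $\rho-1$ special divisors are ever attained on a non-special $Z$ with $\rho>1$. The best coefficient of $\rho$ in Theorem \ref{surf}, iv), lies between $1$ and $2$, and we neither determine it nor compute $c$. On a non-special threefold with divisors of both types we only obtain the bound $2\rho-2$ for their number.

The proof of Theorem \ref{main} studies the normal direction of $Z$ along each $W_i$. This direction is parallel along $W_i\cap W_j$. If it is not parallel on all of $W_i$, these intersections cannot compensate for the negativity of the normal sheaf. If it is parallel, then $Z$ has contact of some finite order $k_i$ with a linear section of the period domain. We put $k_i=1$ in the first case, and show that $\sum k_j\bar W_j$ is not pseudo-effective on any $\bar W_i$. This occupies Sections \ref{boundary}--\ref{higher}. Surfaces are treated in Section \ref{surfaces}, and the examples in Section \ref{examples}.

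\begin{notations}\label{not}
Take a quadratic space over a totally real field, of signature $(n,2)$ at one real place and positive definite at the others. Let $V,(\ ,\ )$ be its complexification at the first place. Then $\sM=\Gamma\backslash\D$, where $\Gamma$ is a neat arithmetic group and $\D$ is a component of
$$
\{[v]\in\PP(V);\ (v,v)=0,\ (v,\bar v)<0\}.
$$
The local system with fibre $V$ carries a polarized real variation of Hodge structures of weight two, with unipotent local monodromies. Let $(\sV,\nabla)$ be its Deligne extension to $\bar Z$, with Hodge filtration
$$
L=\sF^2\subset\sF^1=L^\perp\subset\sV.
$$
A power of $L$ comes from a very ample sheaf on the Baily--Borel compactification. So $L$ is semiample, and it is big on each subvariety that meets $Z$. We always write $\omega$ for a local generator of $L$. Orthogonality refers to the bilinear form, and isotropic means totally isotropic.

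For $p\in\bar Z$ let $G_p\subset\sF^1(p)$ be the span of $\omega(p)$ and of the $\nabla_\xi\omega(p)$, for $\xi\in T_{\bar Z}(-\log S)$. We call $p$ \emph{regular} if $\dim G_p=d+1$. The regular points form an open set containing $Z$, on which the $G_p$ form a subbundle $G$. The Griffiths--Yukawa coupling vanishes on $Z$ if and only if $G$ is isotropic.

We often write invertible sheaves additively, and we keep the symbols $L$, $\sF^1$, $\sV$ for their pullbacks.
\end{notations}

\section{Special divisors of type $\SO(m,2)$ and $\SU(m,1)$ near the boundary}\label{boundary}

We recall some standard facts; see \cite{Mo} and \cite[Section 1]{MVZ}. A totally geodesic algebraic subvariety $W\subset\sM$ of dimension $m$ is special if $m\geq2$. For $m=1$ it is a special curve or a deformation of one. It is the image of a connected domain $\D_W=\D\cap\PP(V_W)$, and there are two possibilities:
\begin{itemize}
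\item Type $\SO(m,2)$: $V_W$ is real of signature $(m,2)$, and $V=V_W\oplus U$.
\item Type $\SU(m,1)$: $V_W$ is isotropic of Hermitian signature $(m,1)$, and $V=V_W\oplus\bar V_W\oplus U$.
\end{itemize}
In both cases $U=(V_W+\bar V_W)^\perp$ is real and positive definite, and it is of Hodge type $(1,1)$ on $\D_W$. We call the types SO and SU for short.

\begin{notations}\label{notW}
Let $W$ be a special divisor of $Z$, so $m=d-1$. Its normalization is a neat arithmetic quotient of $\D_W$. Choose a smooth compactification $\hat W$ of it, with normal crossing boundary $S_{\hat W}$, which dominates a Mumford compactification and has a morphism $\psi:\hat W\to\bar W\subset\bar Z$. We may replace $\hat W$ by blowing ups with centres in the boundary. For $\hat p\in\hat W$ we write $p=\psi(\hat p)$.

The Deligne extension commutes with pullbacks. So on $\hat W$ we have a decomposition of filtered bundles with connection,
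$$
\sV=\sV_W\oplus\sU\qquad\mbox{or}\qquad\sV=\sV_W\oplus\sV_W^\vee\oplus\sU.
$$
The local monodromies of $\sU$ are unitary and unipotent, hence trivial. Thus $\sU$ is a unitary flat bundle on all of $\hat W$. Put
$$
G_W=\sV_W\cap\sF^1,\qquad\Omega_W=(G_W/L)^\vee\otimes L.
$$
The bundle $G_W$ has rank $d$, and $G_W=\sV_W$ in type SU. The Higgs field identifies $\Omega_W$ with a subsheaf of $\Omega^1_{\hat W}(\log S_{\hat W})$, namely the pullback of the logarithmic cotangent sheaf of the Mumford compactification. Numerically
\begin{equation}\label{kappa}
\ch_1(\Omega_W)=\kappa L,\qquad\kappa=m\mbox{ in type SO},\quad\kappa=m+1\mbox{ in type SU}.
\end{equation}
For these two facts see \cite{Mu} and \cite[Lemma 1.5]{MVZ}.
\end{notations}

The next lemma is a variant of an argument in the proof of \cite[Lemma 1.5]{MVZ}.

\begin{lemma}\label{limit}
For all $\hat p\in\hat W$ one has $G_W(\hat p)\subset G_p$. In particular, equality holds if and only if $p$ is not regular.
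\end{lemma}
\begin{proof}
Let $\sQ$ be the image of $\psi^*\Omega^1_{\bar Z}(\log S)$ in $\Omega^1_{\hat W}(\log S_{\hat W})$. It contains $\Omega_W$. After blowing up, $\sQ$ is locally free, and then it is nef. We have $\det\sQ=\det\Omega_W+E$, where $E$ is effective and exceptional over the Mumford compactification. Since $E$ is also relatively nef, the negativity lemma \cite[3.39]{KM} gives $E=0$. Hence $\sQ=\Omega_W$. Dually, the inclusion $G_W/L\to\sF^1/L$ factors through $\psi^*T_{\bar Z}(-\log S)\otimes L$.
\end{proof}

Fix $p\in\bar Z$, and let $s_1\cdots s_\ell=0$ be an equation of $S$ at $p$, with $\ell\geq0$. On a small polydisc we use the standard frame
$$
\sV=V\otimes\sO,\qquad\nabla=d+\sum_jN_j\frac{ds_j}{s_j}.
$$
Here $V$ is the space of multivalued flat sections, identified with the space in \ref{not} up to $\Gamma$. The $N_j$ are commuting skew nilpotent endomorphisms, and $2\pi iN_j$ is real. The $\nabla$-stable subbundles are the constant ones whose fibre is stable under all $N_j$. A flat holomorphic section of a Deligne extension is determined by its value at any one point.

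By \cite{Sch} and \cite{CK}, the weight filtration $M_0\subset\cdots\subset M_4$ of $N=\sum a_jN_j$ is the same for all $a_j>0$. It satisfies $N_jM_k\subset M_{k-2}$, and together with $\sF^\bullet(p)$ it defines a real mixed Hodge structure. In particular
$$
\sF^1(p)\cap M_0=0,\qquad L(p)\cap\overline{\sF^1(p)}\cap M_2=0.
$$
Define
$$
H_p=\{v\in\sF^1(p)\cap\overline{\sF^1(p)};\ N_jv=0\mbox{ for all }j\}.
$$
Since $\ker N\subset M_2$, we get $H_p\cap L(p)=0$.

\begin{lemma}\label{local}
Let $\hat p\in\hat W$.
\begin{enumerate}
\item[a)] If $u\in\sU(\hat p)$ is orthogonal to $G_p$, then $u\in H_p$, and the constant section $u$ lies in $\sU$ near $\hat p$.
\item[b)] Assume that $W$ is of type SU, or that $\ell\leq1$. Then each $\nabla$-stable subbundle of $\psi^*\sV$ is constant near $\hat p$, and its fibre is stable under all $N_j$.
\item[c)] The space $V_p:=\sV_W(\hat p)+G_p$ depends only on $p$ and on the type of $W$. Near $\hat p$ one has $\sV_W\subset V_p\otimes\sO$.
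\end{enumerate}
\end{lemma}
\begin{proof}
The residue of $\nabla$ on a general disc through $\hat p$ is $N=\sum a_jN_j$, with all $a_j>0$. It preserves $\sV_W(\hat p)$ and kills $\sU(\hat p)$. Hence $\sU(\hat p)\subset M_2$.

a) The vector $N_j\omega(p)$ lies in $G_p$, so $(N_ju,\omega(p))=0$. Thus $N_ju\in\sF^1(p)\cap M_0=0$. The constant section $u$ is therefore flat, and it coincides with the flat section of $\sU$ through $u$. Since $\sU$ is real, $\bar u$ is a section of $\sU\subset\sF^1$ as well.

b) We show that all $N_j$ are multiples of $N$. This is clear for $\ell\leq1$. In type SU,
$$
M_0=N^2L(p)\subset\sV_W(\hat p)\cap M_0\subset\sF^1(p)\cap M_0=0.
$$
So $M_3=V$, and the skew endomorphisms $N_j$ have image in $M_1$. They lie in $\bigwedge^2M_1$, which has dimension at most one because $\dim M_1=\dim M_3/M_2\leq2$. If $N=0$ then $M_1=0$, so in all cases the $N_j$ are multiples of $N$. Finally, a $\nabla$-stable subbundle near $\hat p$ corresponds to a subspace of $V$ which is stable under $N$, hence under all $N_j$.

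c) In type SU, Lemma \ref{limit} gives $V_p=G_p$, and b) gives the inclusion. In type SO the same lemma gives
$$
L(p)\subset G_p^\perp\subset G_W(\hat p)^\perp=\sU(\hat p)\oplus L(p).
$$
So $V_p^\perp=\sU(\hat p)\cap G_p^\perp$ is a complement of $L(p)$ in $G_p^\perp$. It lies in $H_p$ by a), and $H_p\cap L(p)=0$. Therefore
\begin{equation}\label{Vp}
V_p^\perp=H_p\cap G_p^\perp.
\end{equation}
The inclusion follows from the second assertion of a).
\end{proof}

\begin{definition}
Let $\{W_i\}_{i\in I}$ be distinct special divisors of the same type. A \emph{branch} at $p$ is an irreducible component $B$ of the analytic germ of $\bigcup\bar W_i$ at $p$. A branch of $\bar W$ is \emph{extendable} if, along $B$, the bundle $\sV_W$ is the restriction of a $\nabla$-stable subbundle $V_B\otimes\sO$ of $\sV$ defined near $p$. The point $p$ is \emph{simple} if all branches at $p$ are extendable with the same $V_B$.
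\end{definition}

Each $\hat p$ determines a branch at $p$, and all branches arise in this way. By analytic continuation, the conclusions of Lemma \ref{local} hold along the whole branch. In particular all branches are extendable in type SU, or if $\ell\leq1$.

\begin{lemma}\label{branches} \
\begin{enumerate}
\item[a)] A point of $\bigcup\bar W_i$ which is not regular is simple. A simple point lies on only one $\bar W_i$.
\item[b)] Let $p$ be regular and let $B$ be extendable. Then $B$ is the locus where $L\subset V_B$, and $B=\{x=0\}$, where $x,s_1,\ldots,s_\ell$ are part of a coordinate system. If $B'\neq B$ is a second extendable branch, then $V_B+V_{B'}=V_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) If $p$ is not regular, then $V_p=\sV_W(\hat p)$ by Lemma \ref{limit}. By Lemma \ref{local}, c), we get $\sV_W=V_p\otimes\sO$ along every branch. The space $V_p$ is stable under the $N_j$, by Lemma \ref{local}, b), or by \eqref{Vp}. For the second assertion, $V_B$ is a $\Gamma$-translate of $V_W$, so it determines $W$.

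b) The function $g=\omega\bmod V_B$ vanishes on $B$. Since $\dim(V_B\cap\sF^1(p))=d$, the space $G_p$ is not contained in $V_B$, and so $\nabla g(p)\neq0$. On the other hand $\nabla_{s_j\partial/\partial s_j}g(p)=N_jg(p)=0$. Hence some component $x$ of $g$ has non-zero differential on $\{s_1=\cdots=s_\ell=0\}$ at $p$, and $B=\{x=0\}=\{g=0\}$. In particular $V_B$ and $V_{B'}$ are different hyperplanes of $V_p$.
\end{proof}

\section{The order of contact along a special divisor}\label{contact}

\begin{assnot}\label{ass}
Assume that $Z$ is not special, and let $\{W_i\}_{i\in I}$ be finitely many distinct special divisors of the same type. Let $W$ be one of them, and let $\tilde Z$ be the component of the preimage of $Z$ in $\D$ which contains $\D_W$.

Over the regular points, $(G+\sV_W)/\sV_W\cong G/G_W$ is a line subbundle of $\sV/\sV_W$. After blowing up, it extends to a line subbundle
$$
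A\subset\sV/\sV_W
$$
on $\hat W$. On the non-singular locus of $W$, the Higgs field identifies $A$ with $N_{W/Z}\otimes L$. We call $W$ \emph{flat} if $A$ is $\nabla$-stable. In that case the preimage $\sV'_W$ of $A$ in $\sV$ corresponds to a subspace $V'_W\supset V_W$ of $V$.

If $W$ is flat, let $k_W$ be the vanishing order along $\D_W$ of $\omega\bmod V'_W$ on $\tilde Z$. Otherwise put $k_W=1$.
\end{assnot}

\begin{lemma}\label{flat} \
\begin{enumerate}
\item[a)] If $W$ is of type SO, or if $W$ is flat, then $A\subset\sU$.
\item[b)] If $A\subset\sU$ then $-A$ is nef, and $A.L^{d-2}<0$ unless $W$ is flat.
\item[c)] The number $k_W$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
a) In type SO one has $\sV/\sV_W=\sU$. If $W$ is flat of type SU, then $\sV'_W\subset\sF^1$. So $V'_W$ is orthogonal to all points of $\D_W$, hence to $V_W$, and $V_W^\perp/V_W=U$.

b) The curvature of a line subbundle of a unitary flat bundle is semi-negative. It vanishes exactly where the second fundamental form does. The class of $L$ contains a smooth semi-positive form which is positive on a dense open set. This gives both assertions.

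c) Otherwise $V'_W$ is the linear span of $\tilde Z$. In type SU, $\tilde Z$ is then open in $\PP(V'_W)$. So $V'_W$ is isotropic, and $\tilde Z$ is a totally geodesic ball.

In type SO, $V'_W$ is invariant under the monodromy group of $Z$. If it is not real, then $V'_W\cap\bar V'_W=V_W$ is invariant too. The projector onto $V_W$ is then a flat endomorphism, of type $(0,0)$ at the points of $W$. By the theorem of the fixed part \cite{Sch} it has this type everywhere. Hence $\tilde Z\subset\PP(V_W)$, which is absurd. So $V'_W$ is real of signature $(d,2)$, and again $\tilde Z$ is totally geodesic.

In both cases $Z$ would be special.
\end{proof}

We now define
$$
D=\sum_{i\in I}k_{W_i}\bar W_i,
$$
and we write $h$ for a local equation of $D$.

If $W$ is flat, then $\sV'_W$ extends along each branch $B$ of $\bar W$ to a $\nabla$-stable subbundle $V'_B\otimes\sO$ near $p$. In type SU this is Lemma \ref{local}, b). In type SO, the fibre of $(\sV'_W)^\perp\subset\sU$ at $\hat p$ is orthogonal to $G_p$ by continuity, and Lemma \ref{local}, a), applies.

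\begin{lemma}\label{divisible}
Let $B$ be a branch of $\bar W$ at $p$.
\begin{enumerate}
\item[a)] If $p$ is regular, then $\omega\bmod V_p$ is divisible by $h$.
\item[b)] If $W$ is flat, then $\omega\bmod V'_B$ is divisible by $h$.
\item[c)] If $W$ is not flat and $p$ is simple, then $\omega\bmod V_B$ is divisible by $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) By Lemma \ref{local}, c), the function $\omega\bmod V_p$ vanishes on every branch $B'$. If $B'$ belongs to a flat divisor $W'$, then comparing fibres at $p$ gives $V'_{B'}=V_p$. So the vanishing order on $B'$ is $k_{W'}$.

b) For regular $p$ this is a). Otherwise $p$ is simple, so all branches $B'$ belong to $\bar W$ and $V_{B'}=V_B$. The preimage of $Z$ in $\D$ is a submanifold, and $V'_B$ is the sum of $V_B$ and of its affine tangent space at any point of $\D\cap\PP(V_B)$. Hence $V'_{B'}=V'_B$, and the vanishing order is $k_W$ on all branches.

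c) Here $h$ is reduced, and $\omega\bmod V_B$ vanishes on all branches.
\end{proof}

\begin{proposition}\label{leading}
If $W$ is flat, there is a non-zero map $\psi^*(L+D)\to\sV/\sV'_W$ on $\hat W$. If moreover $W$ is of type SO, or if the Griffiths--Yukawa coupling vanishes on $Z$, then
$$
\psi^*D.L^{d-2}\leq-L^{d-1}<0.
$$
\end{proposition}
\begin{proof}
By Lemma \ref{divisible}, b), the local maps $L\to\sV/(V'_B\otimes\sO)$ extend to $L(D)$. Their pullbacks to $\hat W$ glue, and the result is non-zero by the definition of $k=k_W$.

For the inequality it suffices to show that this map has values in the unitary flat bundle $\sU/A$. This is clear in type SO. Suppose that $G$ is isotropic. Then $W$ is of type SU and $V'_W$ is isotropic. Take coordinates $x,y_1,\ldots,y_m$ on $\tilde Z$ with $\D_W=\{x=0\}$, and write $\omega=\omega'+x^kg$, where $\omega'$ has values in $V'_W$. For $\xi=1$ and for $\xi=\partial/\partial y_j$ we get
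$$
0=(\partial_x\omega,\xi\omega)=kx^{k-1}(g,\xi\omega')+O(x^k).
$$
Along $x=0$ the vectors $\xi\omega'$ span $V_W$. Hence $g\in V_W^\perp=V_W\oplus U$ there.
\end{proof}

The bound $\rho$ will come from the following maximum principle. It holds for any divisor $D=\sum k_i\bar W_i$ with all $k_i>0$.

\begin{lemma}\label{maximum}
Assume that $\psi_i^*D$ is not pseudo-effective on $\hat W_i$, for any $i\in I$. If $H=\sum a_i\bar W_i$ is nef, then all $a_i$ are zero. In particular $\#I<\rho$.
\end{lemma}
\begin{proof}
Choose $i$ such that $t=a_i/k_i$ is maximal. Then $tD-H$ is effective and does not contain $\bar W_i$. So $t\psi_i^*D$ is pseudo-effective, and $t\leq0$. Now $-H$ is effective and $H$ is nef, hence $H=0$. It follows that the classes of the $\bar W_i$ are linearly independent, and that their span contains no ample class.
\end{proof}

\section{Subvarieties of dimension at least three}\label{higher}

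We use the Bogomolov--Sommese theorem \cite[Corollary 6.9]{EV}: if $E$ is a normal crossing divisor on a projective manifold $X$, an invertible subsheaf of $\Omega^1_X(\log E)$ has Iitaka dimension at most one. In particular it is not big if $\dim X\geq2$.

\begin{theorem}\label{notpsef}
Under the assumptions of \ref{ass}, let $d\geq3$. Then for each $W=W_i$ the divisor $\psi^*D$ is not pseudo-effective on $\hat W$.
\end{theorem}
\begin{proof}
Assume the contrary. Then $\psi^*(L+D)$ and $\psi^*(2L+D)$ are big. We distinguish three cases.

\smallskip\noindent
\emph{Case 1: $W$ is flat.} By Proposition \ref{leading}, $W$ is of type SU and $\psi^*(L+D)$ maps non-trivially to $\sV_W^\vee\oplus\sU/A$. There is an exact sequence
\begin{equation}\label{dual}
0\longrightarrow\Omega_W\otimes L^{-1}\longrightarrow\sV_W^\vee\longrightarrow L^{-1}\longrightarrow0.
\end{equation}
A big invertible sheaf has no non-zero map to $\sU/A$ or to $L^{-1}$. So $\psi^*(2L+D)$ embeds in $\Omega_W\subset\Omega^1_{\hat W}(\log S_{\hat W})$, contradicting Bogomolov--Sommese.

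\smallskip
In the remaining cases $k_W=1$. The isomorphism $N_{W/Z}\otimes L\cong A$ then defines a non-zero rational map
$$
\lambda:\psi^*(L+D)\dashrightarrow A.
$$
On an extendable branch it is given by $(\omega\bmod V_B)/h$. By Lemma \ref{divisible}, c), it is holomorphic over the simple points.

\smallskip\noindent
\emph{Case 2: $W$ is not flat and $A\subset\sU$.} The curve class $\gamma=(-A).L^{d-3}$ on $\hat W$ is a product of nef classes, and $\gamma.L>0$ by Lemma \ref{flat}, b).

\begin{claim}\label{poles}
If $\lambda$ has a pole along a prime divisor $\Delta\subset\hat W$, then $\gamma.\Delta=0$.
\end{claim}
\begin{proof}
No point of $\psi(\Delta)$ is simple, so all of them are regular. Near $\Delta$ we thus have $A=\psi^*\det G-\det G_W$, and by \eqref{kappa} the class of $\det G_W$ is a multiple of $L$. If $\dim\psi(\Delta)<d-2$, the projection formula gives the claim.

Assume that $\dim\psi(\Delta)=d-2$. Let $\hat p$ be a general point of $\Delta$, and let $B$ be the corresponding branch. Near $p$, the set $\psi(\Delta)$ lies in $B$ and in each component of $S$ through $p$. We show that $A|_\Delta$ is a flat subbundle of $\sU|_\Delta$ near $\hat p$. It is then flat on a desingularization of $\Delta$, hence numerically trivial, and the claim follows.

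Suppose first that $B$ is extendable. By Lemma \ref{branches}, b), at most one component of $S$ contains $\psi(\Delta)$. So all branches at $p$ are extendable. A point of $B$ which lies on no other branch is simple. Hence a second branch $B'$ contains $\psi(\Delta)$ near $p$. Lemma \ref{branches}, b), applied at the points of $\psi(\Delta)$, shows that along $\Delta$ the bundle $A$ equals the $\nabla$-stable bundle $(V_B+V_{B'})/V_B$.

Suppose next that $B$ is not extendable, so that $W$ is of type SO. The $N_j$ are flat endomorphisms. Therefore $\sU_0=\sU\cap\bigcap_j\ker N_j$ is a flat subbundle of $\sU$ near $\hat p$, spanned by constant sections. It is a proper subbundle, since $B$ is not extendable. For $\hat q\in\Delta$ near $\hat p$, the $N_j$ are also the residues at $q=\psi(\hat q)$. By Lemma \ref{local}, a), the hyperplane $A(\hat q)^\perp=\sU(\hat q)\cap G_q^\perp$ of $\sU(\hat q)$ lies in $\sU_0(\hat q)$. So along $\Delta$ the bundle $A$ is the orthogonal complement of $\sU_0$ in $\sU$, which is flat.
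\end{proof}

By Claim \ref{poles} one has $\gamma.{\rm div}(\lambda)\geq0$. We obtain the contradiction
$$
0<\gamma.\psi^*(L+D)=\gamma.A-\gamma.{\rm div}(\lambda)\leq0.
$$

\smallskip\noindent
\emph{Case 3: $A\not\subset\sU$.} Now $W$ is of type SU and not flat, and $A$ is not orthogonal to $\sV_W$. Since $A\perp L$, the formula $\alpha=(\lambda,\nabla\omega)$ defines a non-zero rational map
$$
\alpha:\psi^*(2L+D)\dashrightarrow\Omega^1_{\hat W}(\log S_{\hat W}).
$$
It is holomorphic over the simple points. We show that its poles are logarithmic.

Let $B$ be a branch of $\bar W$ at a point $p$ which is not simple. Then $p$ is regular, all branches are extendable, and there is a second branch $B'$. The space $V_p=V_B+V_{B'}$ is stable under the $N_j$. Choose $a\in V_{B'}\setminus V_B$. By Lemma \ref{divisible}, a),
$$
\omega=\omega_B+fa+hg,
$$
with holomorphic $\omega_B$, $f$ and $g$. Here $\omega_B$ has values in $V_B$, $g$ has values in a complement of $V_p$, and $f$ vanishes on $B$. On $B$ we get
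$$
\alpha=\frac fh\,(a,\nabla\omega)+(g,\nabla\omega).
$$
The second term is a logarithmic form. If $V_p$ is isotropic, the first term is zero.

Otherwise the isotropic cone of $V_p$ is the union of the two hyperplanes $V_B$ and $V_{B'}$. So $B=\{x=0\}$ and $B'=\{y=0\}$ are the only branches. The divisor containing $B'$ is not flat: if it were, then $V_p=V'_{B'}$ would be orthogonal to $V_{B'}$, and hence isotropic. Thus we may take $h=xy$.

The function $(a,\omega)$ vanishes on $B'$, so $(a,\omega)=yw$ with $w$ holomorphic. The $N_j$ act nilpotently on the line $V_p/V_B$. Hence $N_ja\in V_B$, and $(\nabla a,\omega)=0$ on $B$. The first term of $\alpha$ is therefore
$$
\frac{f}{xy}\,d(yw)=\frac fx\Big(dw+w\,\frac{dy}y\Big).
$$
Choose a blowing up of $\hat W$ on which the preimage of $S\cup{\rm Sing}(\bigcup\bar W_i)$ is a normal crossing divisor $E$. There $\alpha$ embeds the pullback of the big sheaf $\psi^*(2L+D)$ in $\Omega^1(\log E)$. This again contradicts Bogomolov--Sommese.
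\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $Z$ is not special. If all $W_i$ have the same type, Theorem \ref{notpsef} and Lemma \ref{maximum} apply.

Suppose that the closures of a divisor $W$ of type SO and of a divisor $W'$ of type SU meet at $p$. By Lemma \ref{limit}, the $d$-dimensional spaces $G_W(\hat p)$ and $G_{W'}(\hat p')$ both lie in $G_p$. Their intersection modulo $L$ is an isotropic subspace of dimension at least $d-2$ in the non-degenerate space $G_W(\hat p)/L$ of dimension $d-1$. So $d\leq3$.

For $d\geq4$, divisors of different types thus have disjoint closures. We apply Lemma \ref{maximum} to the sum of the two divisors $D$ attached to the two types.
\end{proof}

\section{A characterization of special surfaces}\label{surfaces}

In this section $d=2$, the surface $Z$ is not special, and $K=K_{\bar Z}+S$. For a special curve $C$ the Higgs field gives a non-zero map of invertible sheaves
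\begin{equation}\label{NA}
\check N_C\otimes L\longrightarrow A.
\end{equation}
Let $e_C$ be the vanishing order along $\D_C$ of the $U$-component of $\omega$ on $\tilde Z$. In type SO one has $e_C=1$. In type SU it is finite, since otherwise $\tilde Z$ would be the totally geodesic surface $\D\cap\PP(V_C\oplus\bar V_C)$.

Suppose that near each point of $\bar C$ the bundle $\sU$ extends to a $\nabla$-stable subbundle of $\sV$, the same one for all branches. Then the $U$-component of $\omega$ defines a non-zero map $\psi^*(L+e_C\bar C)\to\sU$, as in Proposition \ref{leading}. Hence
\begin{equation}\label{negative}
e_C\,\bar C^2\leq-L.\bar C<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{surf}, i)--iii)]
In i) and ii) one has $A\subset\sU$, and $\deg(\check N_{C_i}\otimes L)=0$ by \eqref{kappa}. By \eqref{NA} and Lemma \ref{flat}, b), all $C_i$ are flat. Proposition \ref{leading} gives $D.\bar C_i<0$, and Lemma \ref{maximum} gives $\#I<\rho$.

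For iii) we show that every special curve $C$ satisfies
\begin{equation}\label{rigid}
\deg\check N_C<0.
\end{equation}
Otherwise $\check N_C\otimes L$ has degree at least $L.\bar C>0$, and it has no non-zero map to $\sU$. So $C$ is of type SU, and $A$ is the subbundle $\Omega_C\otimes L^{-1}$ in \eqref{dual}, of degree $L.\bar C$. Then \eqref{NA} is an isomorphism, and all points of $\bar C$ are regular.

Moreover $\sU(\hat p)\subset G_p^\perp$, and these spaces have dimensions $n-2$ and $n-1$. By Lemma \ref{local}, a), the bundle $\sU$ is the constant bundle $H_p\cap G_p^\perp$ along every branch at $p$. So \eqref{negative} holds. On the other hand, by Lemma \ref{branches}, b), all branches of $\bar C$ are smooth and transversal to $S$. Thus $\check N_C$ is the normal sheaf of the immersion $\psi$, and $\bar C^2\geq\deg\check N_C\geq0$. This is a contradiction.
\end{proof}

For iv) we bound the total degree of the special curves. Their lifts to $\D$ are pieces of lines and conics in $\PP(V)$, and we use an analogue of Salmon's flecnodal divisor. For such analogues in incidence geometry see \cite{GZ}.

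Put $R=\C[t_1,t_2]/(t_1,t_2)^8$, of dimension $36$. A jet $j\in R\otimes V$ is called degenerate if its three coefficients of order at most one are linearly dependent. Otherwise it embeds ${\rm Spec}\,R$ in $\PP(V)$, with image $Y_j$. Let $\Sigma(V)\subset R\otimes V$ consist of the degenerate jets, and of those for which $Y_j$ meets some line in length $\geq4$ or some smooth conic in length $\geq8$.

\begin{lemma}\label{Sigma} \
\begin{enumerate}
\item[a)] There is an integer $r$, independent of $V$, such that $\Sigma(V)$ is the common zero set of forms of degree $r$.
\item[b)] At some point of $\tilde Z$ the jet of $\omega$ does not lie in $\Sigma(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Allowing singular plane conics $\ell_1+\ell_2$, including double lines, does not change $\Sigma(V)$. Indeed, intersecting with a general element of the ideal of $Y_j$ shows that the length of $(\ell_1+\ell_2)\cap Y_j$ is at most the sum of the lengths of $\ell_1\cap Y_j$ and $\ell_2\cap Y_j$. Lines and plane conics have projective parameter spaces, so $\Sigma(V)$ is a Zariski closed cone.

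Choose $r$ for $\C^{36}$. The line or smooth conic in the definition lies in the linear span of $Y_j$. So if a linear map $\pi:V\to\C^{36}$ is injective on the span of the coefficients of $j$, then $j\in\Sigma(V)$ if and only if $\pi j\in\Sigma(\C^{36})$. Such $\pi$ are dense. Hence $\Sigma(V)$ is the intersection of the preimages of $\Sigma(\C^{36})$ under all $\pi$.

b) Assume the contrary. We use a degree count as in the generalized Monge--Cayley--Salmon theorem of Uljarevi\'c \cite{Ul}. On some open subset of $\tilde Z$, with coordinates $z=(z_1,z_2)$, the lines or conics can be chosen holomorphically. Parametrize them by vectors $\Phi(z,t)\in V$, polynomial of degree $\mu\in\{1,2\}$ in $t$, with $[\Phi(z,0)]=z$. Modulo $t^{4\mu}$, the map $\Phi$ agrees with a map to the three-dimensional cone over $\tilde Z$. So
$$
\Phi\wedge\partial_t\Phi\wedge\partial_{z_1}\Phi\wedge\partial_{z_2}\Phi
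$$
is divisible by $t^{4\mu-1}$. Its degree in $t$ is at most $4\mu-2$, so it vanishes. Thus $[\Phi]$ has constant rank two near $t=0$, and the curves lie locally in $\tilde Z$.

The hyperbolic Ax--Lindemann theorem \cite{KUY} says that the maximal irreducible algebraic subvarieties of the preimage of $Z$ map to totally geodesic algebraic subvarieties of $Z$. Hence $Z$ contains uncountably many special curves. Some of them are then Zariski dense in an irreducible algebraic family of curves of positive dimension. Over a dense open subset of its base, this family has a simultaneous normalization on which the reduced preimage of $S$ is \'etale over the base. For a special member $C$ in this subset, the deformation gives a non-zero section of $\check N_C$. This contradicts \eqref{rigid}.
\end{proof}

\begin{proposition}\label{degree}
Let $\{C_i\}_{i\in I}$ be distinct special curves on $Z$, possibly singular, and put $m_i=\max\{1,e_{C_i}-7\}$. Then
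$$
\sum_{i\in I}m_i\,K.\bar C_i\leq7r\,K^2.
$$
\end{proposition}
\begin{proof}
The group $\sG=(R^\times\rtimes{\rm Aut}\,R)\times{\rm GL}(V)$ preserves $\Sigma(V)$. So it acts on the space $P$ of forms of degree $r$ vanishing on $\Sigma(V)$.

On a chart of $\bar Z$ adapted to $S$, let $\partial_1,\partial_2$ be the standard commuting frame of $T_{\bar Z}(-\log S)$. Given $\omega$ and a frame of $\sV$, put
$$
j=\sum_{a+b\leq7}\frac{t_1^at_2^b}{a!\,b!}\,\nabla_{\partial_1}^a\nabla_{\partial_2}^b\omega.
$$
Outside $S$ this is the Taylor expansion of $\omega$ in logarithmic coordinates. A change of the choices transforms $j$ by a holomorphic map to $\sG$. This also holds along $S$, since the differentials of the new logarithmic coordinates form a frame of $\Omega^1_{\bar Z}(\log S)$. We obtain a principal $\sG$-bundle on $\bar Z$, and evaluation at $j$ is a section $\sigma$ of the bundle associated with $P^\vee$.

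By Lemma \ref{Sigma}, $\sigma\neq0$. It vanishes on each $C_i$. Suppose that $e=e_{C_i}>8$, and let $x=0$ define $C_i$ at a general point. Modulo $x^e$, the map $\omega$ agrees with a local parametrization of the smooth quadric in $\PP(V_{C_i}\oplus\bar V_{C_i})$. This quadric is ruled by lines, so $j$ agrees modulo $x^{e-7}$ with a map to $\Sigma(V)$. In all cases, $\sigma$ vanishes to order at least $m_i$ along $C_i$.

The $\sG$-module $P^\vee$ is a quotient of $(R\otimes V)^{\otimes r}$. On the graded pieces of the latter, for the filtration by order in $t_1,t_2$, the group acts through a reductive quotient. So the composition factors of $P^\vee$ give direct summands of the bundles
$$
\Omega^1_{\bar Z}(\log S)^{\otimes a}\otimes(\sV\otimes L^{-1})^{\otimes r},\qquad0\leq a\leq7r.
$$
The leading component of $\sigma$ in a composition series is a non-zero map from $\sO(\sum m_i\bar C_i)$ to one of them. Dualize it and twist by $aK$. Since $T_{\bar Z}(-\log S)\otimes\sO(K)=\Omega^1_{\bar Z}(\log S)$, we get a non-zero map
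$$
\Omega^1_{\bar Z}(\log S)^{\otimes a}\otimes(\sV\otimes L)^{\otimes r}\longrightarrow\sO\Big(aK-\sum m_i\bar C_i\Big).
$$
The graded pieces of $\sV\otimes L$ are $L^2$, $(\sF^1/L)\otimes L$ and $\sO$. On a blowing up, the middle one is the pullback of the logarithmic cotangent sheaf of a Mumford compactification of $\sM$, which is nef \cite[Section 2]{MVZ}. So the source of the map is nef, and the target has non-negative intersection with the nef divisor $K$.
\end{proof}

The last step is a moment estimate of the kind used for spherical codes. The relation between codes and negative curves was exploited by Chinburg and Stover \cite{CS}.

\begin{proof}[Proof of Theorem \ref{surf}, iv)]
Write $e_i=e_{C_i}$. Each $\bar C_i$ has a single branch at each of its points and avoids the double points of $S$. By Lemma \ref{local}, b), the inequality \eqref{negative} applies. Adjunction and \eqref{kappa} give
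$$
0<K.\bar C_i=\kappa\,L.\bar C_i-\bar C_i^2\leq(2e_i+1)\,|\bar C_i^2|\leq17m_i\,|\bar C_i^2|.
$$
In particular $K^2>0$, by Proposition \ref{degree}. Put $w_i=\bar C_i/|\bar C_i^2|^{1/2}$ and $\varepsilon_i=K.w_i/(K^2)^{1/2}$. Then
$$
\sum\varepsilon_i^2\leq\frac{17}{K^2}\sum m_i\,K.\bar C_i\leq119r.
$$
The symmetric matrix $Q=(w_i.w_j)+{\rm Id}$ has zero diagonal and non-negative entries. So ${\rm tr}\,Q=0$ and ${\rm tr}\,Q^3\geq0$. At most $\rho$ of its eigenvalues differ from $1$. The Hodge index theorem gives $(\sum x_iw_i)^2\leq(\sum x_i\varepsilon_i)^2$ for all real $x_i$. Hence at most one eigenvalue exceeds $1$, and none exceeds $\Lambda=1+119r$.

Let $x$ be the sum of the positive eigenvalues, so that $x\geq\#I-\rho$. Their cubes add up to at most $x+\Lambda^3$. There are at most $\rho$ negative eigenvalues and their sum is $-x$, so their cubes add up to at most $-x^3/\rho^2$. Therefore
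$$
x(x+\rho)(x-\rho)\leq\rho^2\Lambda^3.
$$
This gives $x\leq\rho+\Lambda^3/2$. Hence $\#I\leq2\rho+c$ for $c=\Lambda^3/2$.
\end{proof}

\section{Non-special subvarieties with many special divisors}\label{examples}

Fix $d\geq2$ and $n\geq d+2$, and put $t=n-d+1$. Consider the form
$$
x_1^2+\cdots+x_n^2-\sqrt2\,(x_{n+1}^2+x_{n+2}^2)
$$
on $\Z[\sqrt2]^{n+2}$, with standard basis $\epsilon_1,\ldots,\epsilon_{n+2}$. For a power $q\geq3$ of $3$, let $\Gamma(q)$ be the group of special orthogonal transformations which preserve $\D$ and are congruent to $1$ modulo $q$. It is neat, and $\sM_q=\Gamma(q)\backslash\D$ is compact.

For $j\leq t$ let $X_j\subset\sM_3$ be the image of $\D\cap\epsilon_j^\perp$. As in \cite{Mi}, we use the reflections in the $\epsilon_j$. They induce distinct commuting involutions of $\sM_3$, and $X_j$ is a component of the fixed locus of the $j$-th one. Hence the $X_j$ are non-singular and meet orthogonally.

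The stabilizer of $\D\cap\epsilon_1^\perp$ fixes $\epsilon_1$, by neatness. So $(\epsilon_1,\omega)$ defines a section of $L^{-1}$ with divisor $X_1$ on a tubular neighbourhood of $X_1$. Thus $L+X_1$ is trivial on this neighbourhood. The canonical sheaf of $\sM_3$ is $nL$, so $H^1((n+1)L)=0$ by Kodaira vanishing. A generator of $(n+1)(L+X_1)$ on the scheme $(n+1)X_1$ therefore lifts to a global section $a$, which has no zeros on $X_1$.

We keep the symbols $X_j$ and $a$ for the pullbacks to $\sM_q$, and we write $\xi_j$ for the canonical section of $\sO(X_j)$. The components of $X=X_1\cap\cdots\cap X_t$ are disjoint non-singular special subvarieties of type $\SO(d-1,2)$. Let $\nu(q)$ be their number.

\begin{constr}\label{construction}
Put $Y_1=\sM_q$. For $j=2,\ldots,t$ choose successively a large multiple $l_j$ of $n+1$ and a very general $b_j\in H^0(\sM_q,l_jL+X_j)$, and put
$$
Y_j=Y_{j-1}\cap\{\xi_j\,a^{l_j/(n+1)}+\xi_1^{l_j}\,b_j=0\}.
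$$
Let $Z=Y_t$.
\end{constr}

\begin{lemma}\label{example}
$Z$ is a connected non-special submanifold of dimension $d$, with ample canonical sheaf. The components of $X$ are divisors on $Z$ satisfying HHP, and
$$
\rho(Z)\leq\nu(q)+h^{1,1}(\sM_q).
$$
\end{lemma}
\begin{proof}
As schemes, $Y_j\cap X_1=X_1\cap\cdots\cap X_j$. So $Y_j$ is non-singular along $X_1$, for every choice of the $b_j$. Outside $X_1$ it is a general hyperplane section of $Y_{j-1}\setminus X_1$ for a projective embedding. By Bertini, $Y_j$ is non-singular and connected.

The normal sheaf of $X=Z\cap X_1$ in $Z$ is $L^{-1}$. By \eqref{kappa} it has the same slope as the tangent sheaf of each component of $X$, and this is HHP. The sheaves $L+X_j$ are nef, since $L$ is ample and $L+X_j$ is trivial on $X_j$. By adjunction
$$
K_Z=dL+\sum_{j\geq2}\big((L+X_j)+l_j(L+X_1)\big).
$$
So $K_Z$ is ample and $K_Z.L^{d-1}>(d+1)L^d$. By \eqref{kappa}, $Z$ is not special.

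Let $\dim Y_j\geq3$. The Lefschetz theorem for general hyperplane sections of quasi-projective manifolds \cite[Part II, 1.2]{GM} gives
$$
H^2(\sM_q\setminus X_1,\Q)\cong H^2(Y_j\setminus X_1,\Q).
$$
The parts of weight two are the images of $H^2(\sM_q,\Q)$ and of $H^2(Y_j,\Q)$, by \cite{De}. Hence $H^2(Y_j,\Q)$ is spanned by the image of $H^2(\sM_q,\Q)$ and by the components of $Y_j\cap X_1$. This proves the bound for $d\geq3$.

For $d=2$ we run the classical Noether--Lefschetz argument on the threefold $T=Y_{t-1}$. The surfaces $Z$ are parametrized by the affine space of all $b_t$, and all of them are non-singular along $X$. For large $l_t$ the singular ones form an irreducible hypersurface, whose general member has a single node. So the monodromy group is generated by conjugate Picard--Lefschetz reflections. Thus $H^2(Z,\Q)$ is the direct sum of the invariant part and of an irreducible vanishing part.

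By the global invariant cycle theorem \cite{De}, the invariant classes come from the total space of the family. Outside $X_1$ this space is an affine bundle over $T\setminus X_1$. Taking weight two parts as before, we see that the invariant part is spanned by the image of $H^2(T,\Q)$ and by the components of $X$. For large $l_t$,
$$
p_g(Z)\geq h^0(K_T+Z)-h^0(K_T)>h^{2,0}(T).
$$
So the vanishing part is not of type $(1,1)$. By irreducibility it contains no non-zero Hodge class for very general $b_t$. The bound now follows from the description of $H^2(T,\Q)$.
\end{proof}

It remains to compare $\nu(q)$ with $h^{1,1}(\sM_q)$. Bounds for Betti numbers in terms of the injectivity radius are well known, see \cite{SX} and \cite{DS}. We need an exponent which grows with $n$, and we obtain it from Gromov's bounded primitive of the K\"ahler form \cite{Gr}.

\begin{lemma}\label{growth}
If $n$ is sufficiently large in terms of $d$, then $\nu(q)\to\infty$ and $h^{1,1}(\sM_q)/\nu(q)\to0$ as $q\to\infty$.
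\end{lemma}
\begin{proof}
Below, $C$ and $\varepsilon$ denote positive absolute constants, and $C_n$ denotes constants depending only on $n$. Put $v(q)=[\Gamma(3):\Gamma(q)]$.

The stabilizer $\Gamma_0\subset\Gamma(3)$ of $\D\cap\langle\epsilon_1,\ldots,\epsilon_t\rangle^\perp$ acts on the totally definite space $\langle\epsilon_1,\ldots,\epsilon_t\rangle$ through a finite group, hence trivially. So its image modulo $q$ has at most $q^{2(d+1)^2}$ elements, and
\begin{equation}\label{many}
\nu(q)\geq[\Gamma(3):\Gamma_0\Gamma(q)]\geq v(q)\,q^{-2(d+1)^2}.
\end{equation}
The index in the middle is at least the size of the orbit of $\epsilon_1$ modulo $q$, so it tends to infinity.

For a point $o=[v_o]\in\D$ put
$$
\phi([v])=\log\frac{|(v,\bar v_o)|^2}{(v,\bar v)(v_o,\bar v_o)}.
$$
The invariant K\"ahler form $\beta=i\partial\bar\partial\phi$ does not depend on $o$. Every point of $\D$ lies on a totally geodesic bidisc through $o$, on which
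$$
\phi=-\log(1-|z_1|^2)-\log(1-|z_2|^2).
$$
This bidisc is the fixed locus of an isometry preserving $\phi$, so the gradient of $\phi$ is tangent to it. Hence $\beta=d\eta$ with $|\eta|\leq C$.

Let $\alpha$ be a real primitive harmonic $(1,1)$-form on $\sM_q$, lifted to $\D$. Then
$$
|\alpha|^2\,\frac{\beta^n}{n!}=-\frac{\alpha^2\wedge\beta^{n-2}}{(n-2)!}=-\frac1{n-2}\,d\Big(\eta\wedge\frac{\alpha^2\wedge\beta^{n-3}}{(n-3)!}\Big).
$$
At a given point diagonalize $\alpha$ in a unitary frame. Its eigenvalues $\alpha_k$ have sum zero. The $(n-1,n-1)$-form $\alpha^2\wedge\beta^{n-3}/(n-3)!$ is then diagonal, with entries $\alpha_k^2-\sum_{j\neq k}\alpha_j^2$, which are bounded in absolute value by $|\alpha|^2$.

Let $E(s)$ be the integral of $|\alpha|^2$ over the ball of radius $s$ about $o$. Stokes' theorem gives $(n-2)E(s)\leq CE'(s)$. If the injectivity radius $s_q$ of $\sM_q$ is at least one, this and the local elliptic estimate give
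$$
|\alpha(o)|^2\leq C_nE(1)\leq C_n\,e^{-(n-2)(s_q-1)/C}\,\|\alpha\|^2_{L^2(\sM_q)}.
$$
Evaluation at $o$ has rank at most $n^2$. So, up to this factor, the same bound holds for the sum of the $|\alpha(o)|^2$ over an orthonormal basis. Integrating over $o\in\sM_q$ yields
\begin{equation}\label{betti}
h^{1,1}(\sM_q)\leq1+C_n\,v(q)\,e^{-(n-2)s_q/C}.
\end{equation}

For $1\neq\gamma\in\Gamma(q)$, the matrix $\gamma-1$ has a non-zero entry in $q\Z[\sqrt2]$. Its Galois conjugate is bounded, because the conjugate form is definite. So this entry has absolute value at least $q^2/C$. By the Cartan decomposition, $\gamma$ moves a fixed base point of $\D$ by at least $2\varepsilon\log q-C_n$. Since $\Gamma(q)$ is normal in the cocompact group $\Gamma(3)$, it follows that $s_q\geq\varepsilon\log q-C_n$.

Now \eqref{many} and \eqref{betti} prove the lemma as soon as $\varepsilon(n-2)/C>2(d+1)^2$.
\end{proof}

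\begin{proof}[Proof of Theorem \ref{sharp}]
Choose $n$ as in Lemma \ref{growth}. Let $Z_j$ be given by Construction \ref{construction} for $q=3^j$, and put $\nu_j=\nu(3^j)$. Theorems \ref{main} and \ref{surf}, i), together with Lemma \ref{example}, give
$$
\nu_j+1\leq\rho(Z_j)\leq\nu_j+h^{1,1}(\sM_{3^j}).
$$
By Lemma \ref{growth}, $\nu_j\to\infty$ and $\nu_j/\rho(Z_j)\to1$.
\end{proof}

\begin{thebibliography}{MMZ}
\bibitem[BHH]{BHH} G. Barthel, F. Hirzebruch, T. H\"ofer: Geradenkonfigurationen und Algebraische Fl\"achen. Vieweg, 1987.
\bibitem[BD]{BD} G. Binyamini, C. Daw: Effective computations for weakly optimal subvarieties. arXiv:2105.12760.
\bibitem[CK]{CK} E. Cattani, A. Kaplan: Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure. Invent. Math. 67 (1982).
\bibitem[CS]{CS} T. Chinburg, M. Stover: Negative curves of small genus on surfaces. arXiv:1105.1154.
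\bibitem[CU]{CU} L. Clozel, E. Ullmo: \'Equidistribution de sous-vari\'et\'es sp\'eciales. Ann. of Math. 161 (2005).
\bibitem[De]{De} P. Deligne: Th\'eorie de Hodge II. Publ. Math. IH\'ES 40 (1971).
\bibitem[DS]{DS} L. F. Di Cerbo, M. Stern: Price inequalities and Betti number growth on manifolds without conjugate points. arXiv:1704.06354.
\bibitem[EV]{EV} H. Esnault, E. Viehweg: Lectures on Vanishing Theorems. Birkh\"auser, 1992.
\bibitem[GM]{GM} M. Goresky, R. MacPherson: Stratified Morse Theory. Springer, 1988.
\bibitem[Gr]{Gr} M. Gromov: K\"ahler hyperbolicity and $L_2$-Hodge theory. J. Differential Geom. 33 (1991).
\bibitem[GZ]{GZ} L. Guth, J. Zahl: Algebraic curves, rich points, and doubly-ruled surfaces. arXiv:1503.02173.
\bibitem[KUY]{KUY} B. Klingler, E. Ullmo, A. Yafaev: The hyperbolic Ax--Lindemann--Weierstrass conjecture. Publ. Math. IH\'ES 123 (2016).
\bibitem[KM]{KM} J. Koll\'ar, S. Mori: Birational Geometry of Algebraic Varieties. Cambridge University Press, 1998.
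\bibitem[Mi]{Mi} J. Millson: On the first Betti number of a constant negatively curved manifold. Ann. of Math. 104 (1976).
\bibitem[MMZ]{MMZ} A. Mohajer, S. M\"uller-Stach, K. Zuo: Special subvarieties in Mumford--Tate varieties. arXiv:1410.4654.
\bibitem[Mo]{Mo} B. Moonen: Linearity properties of Shimura varieties I. J. Algebraic Geom. 7 (1998).
\bibitem[MVZ]{MVZ} S. M\"uller-Stach, E. Viehweg, K. Zuo: Relative proportionality for subvarieties of moduli spaces of K3 and abelian surfaces. Pure Appl. Math. Q. 5 (2009). arXiv:0801.2834.
\bibitem[MZ]{MZ} S. M\"uller-Stach, K. Zuo: A characterization of special subvarieties in orthogonal Shimura varieties. arXiv:1008.5301.
\bibitem[Mu]{Mu} D. Mumford: Hirzebruch's proportionality theorem in the non-compact case. Invent. Math. 42 (1977).
\bibitem[PST]{PST} J. Pila, A. Shankar, J. Tsimerman: Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture. With an appendix by H. Esnault and M. Groechenig. arXiv:2109.08788.
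\bibitem[SX]{SX} P. Sarnak, X. Xue: Bounds for multiplicities of automorphic representations. Duke Math. J. 64 (1991).
\bibitem[Sch]{Sch} W. Schmid: Variation of Hodge structure: the singularities of the period mapping. Invent. Math. 22 (1973).
\bibitem[Ul]{Ul} I. Uljarevi\'c: Order of contact and ruled submanifolds. arXiv:1902.10642.
\end{thebibliography}
\end{document}
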